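\documentclass{amsart}
\usepackage[a4paper,hmargin=30mm,vmargin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ACAp}{\mathsf{ACA}_0^+}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\wRFN}{\omega\mathsf{RFN}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\Name}{\mathsf{Name}}
\newcommand{\On}{\mathsf{On}}
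\newcommand{\st}{{*}}

\begin{document}

\title{The range of $\omega$-model reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\Pi^1_2$-sentences that are equivalent over $\ACA$ to an $\omega$-model reflection principle $\wRFN(\ACA+\psi)$.
A sentence $\forall X\exists Y\theta(X,Y)$ has this form if and only if it implies $\ACAp$ and its own parallelization $\forall Z\exists W\forall n\,\theta((Z)_n,(W)_n)$.
This replaces the hypothesis $\ATR$ in a theorem of Ichikawa by a necessary and sufficient one.
We then answer his question about cones in the negative: there is a true $\Pi^1_2$-sentence $\chi$ such that all $\Pi^1_2$-sentences implying $\chi$ are reflection principles, although $\ATR$ fails in an $\omega$-model of $\ACA+\chi$.
In fact no cone of reflection principles is maximal.
Finally, we prove that $\ATR$ is the weakest $\Pi^1_2$-sentence implying $\SAC$, and deduce that it is the exact threshold when set parameters are allowed.
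\end{abstract}

\maketitle

\section{Introduction}

For a computably enumerable extension $T$ of $\mathsf{PA}$, the Friedman--Goldfarb--Harrington (FGH) theorem determines the range of the consistency operator: over $\mathsf{PA}$, a $\Pi_1$-sentence is equivalent to some $\mathrm{Con}(T+\psi)$ if and only if it implies $\mathrm{Con}(T)$; see~\cite{Vis05}.
Ichikawa~\cite{Ich26} posed the corresponding problem in second-order arithmetic.
There the place of $\mathrm{Con}(T)$ is taken by the $\omega$-model reflection principle $\wRFN(T)$, according to which each set belongs to a countable coded $\omega$-model of $T$.
Call a $\Pi^1_2$-sentence \emph{invertible} if $\ACA$ proves it equivalent to $\wRFN(\ACA+\psi)$ for some sentence $\psi$.
The classical examples are $\ACAp$ and $\ATR$, which are equivalent to $\wRFN(\ACA)$ and $\wRFN(\SAC)$ respectively; see~\cite{PW23,Has24}.

Ichikawa's main theorem gives a sufficient condition: a $\Pi^1_2$-sentence is invertible as soon as it implies $\ATR$~\cite[Theorem~1.1]{Ich26}.
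He also found necessary conditions: an invertible sentence implies $\ACAp$, and the theory it axiomatizes is closed under a rule of $\Sigma^1_1$-choice~\cite[Theorem~1.2]{Ich26}.
Our first result shows that these necessary conditions suffice, and that one instance of the rule is enough.
For $\varphi\equiv\forall X\exists Y\theta(X,Y)$ with $\theta$ arithmetical, let
\[
\widehat\varphi:\equiv\forall Z\exists W\forall n\,\theta((Z)_n,(W)_n).
\]
This is the sequential form of $\varphi$, or its \emph{parallelization} in the terminology of~\cite{BG11}.

\begin{theorem}\label{thm:A}
From a $\Pi^1_2$-sentence $\varphi$ one can find, primitive recursively, a $\Sigma^1_3$-sentence $\psi_\varphi$ such that
\begin{equation}\label{eq:main}
\ACA\vdash\wRFN(\ACA+\psi_\varphi)\leftrightarrow\ACAp\land\widehat\varphi.
\end{equation}
Consequently, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
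\item $\varphi$ is invertible.
\item $\ACA+\varphi$ proves $\ACAp$ and $\widehat\varphi$.
\item $\ACA+\varphi$ proves $\ACAp$, and $\SAC+\varphi$ is $\Pi^1_2$-conservative over $\ACA+\varphi$.
\end{enumerate}
\end{theorem}

Since $\ATR$ proves $\ACAp$ and $\SAC$, every $\Pi^1_2$-sentence implying $\ATR$ satisfies~(ii).
For those sentences Ichikawa's inverse is $\Pi^1_2$, whereas ours is $\Sigma^1_3$; we do not know whether $\Pi^1_2$ is possible in general (Question~\ref{q}).

Ichikawa's proof uses a fixed point and compares well-orderings, and the comparison is what requires $\ATR$.
Our proof, in Section~\ref{sec:code}, uses neither.
We first fix a countable family of sets, which contains a tree and many paths through it, and apply $\widehat\varphi$ once to solve all instances in this family.
We then record the solutions in a submodel of the family by deciding which paths to keep.
The submodel need not contain the solutions, but it defines them.
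The tree is obtained by Steel's forcing with tagged trees~\cite{Ste78}.

The \emph{cone above} a $\Pi^1_2$-sentence $\chi$ consists of the $\Pi^1_2$-sentences that imply $\chi$ over $\ACA$.
We call it invertible if all its members are.
Ichikawa showed that $\chi$ must then fail in the model $\HYP$ of the hyperarithmetical sets, and asked whether it must imply $\ATR$~\cite[Question~6.1]{Ich26}.
Our second result says that it need not, even in $\omega$-models.

\begin{theorem}\label{thm:B}
Let $\xi$ be a $\Pi^1_2$-sentence that fails in $\HYP$.
There is a $\Pi^1_2$-sentence $\chi$ such that the cone above $\chi$ is invertible and $\ACA+\chi+\neg\xi$ has an $\omega$-model.
Consequently, every invertible cone is properly contained in another one, and some true $\Pi^1_2$-sentence with an invertible cone does not imply $\ATR$.
\end{theorem}

The proof, in Section~\ref{sec:cones}, builds the $\omega$-model by a finite injury construction from Harrington's independent $\Pi^0_1$ singletons.

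Ichikawa notes at the end of~\cite[Section~3]{Ich26} that his theorem also holds for formulas with a set parameter.
For that version his hypothesis is optimal, as we show in Section~\ref{sec:atr}.

\begin{theorem}\label{thm:C}
For a $\Pi^1_2$-sentence $\chi$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\ACA+\chi$ proves $\ATR$.
\item $\ACA+\chi$ proves $\SAC$.
\item The cone above $\chi$ is invertible with parameters (Definition~\ref{def:par}).
\end{enumerate}
\end{theorem}

By Theorems~\ref{thm:B} and~\ref{thm:C}, a sentence with an invertible cone need not imply $\SAC$.
This settles a second problem left open in~\cite[Section~6]{Ich26}.

\section{Preliminaries}\label{sec:prelim}

Our reference for subsystems of second-order arithmetic is~\cite{Sim09}.
As in~\cite{Ich26}, a coded $\omega$-model is a set $\M$ whose columns are the sets of the model, and $\M\models\psi$ is the relativization of $\psi$ to these columns.
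This is an arithmetical formula for each $\psi$.
Finitely axiomatized theories are treated as sentences, and $\wRFN(T)$ is $\forall X\exists\M(X\in\M\land\M\models T)$.
Since $\wRFN(\ACA)$ is equivalent to $\ACAp$ over $\ACA$~\cite[Proposition~3.9]{PW23}, each $\wRFN(\ACA+\psi)$ implies $\ACAp$.

The theory $\ACAp$ permits arithmetical recursion along $\omega$, and so provides satisfaction classes for countable structures.
Within it, a set is \emph{arithmetical in} $A$ if it is computable from $A^{(l)}$ for some number $l$, or equivalently, if it is defined from $A$ by a coded first-order formula.
We write $\Phi_j$ for the $j$-th Turing functional and $\sqsubseteq$ for the initial segment relation.

Given $\forall X\exists Y\theta(X,Y)$ with $\theta$ arithmetical, we call $Y$ a \emph{solution} of $X$ if $\theta(X,Y)$, and $W$ a \emph{parallel solution} of $Z$ if $\forall n\,\theta((Z)_n,(W)_n)$.
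The proof of the Kleene normal form theorem~\cite[Lemma~V.1.4]{Sim09} gives a tree $S_X$, uniformly computable from $X$, whose paths code the solutions of $X$ together with Skolem functions for $\theta$.
Provably in $\ACA$, one passes from solutions to paths and back by fixed arithmetical operations.

We shall use two results of Ichikawa.
The first is~\cite[Corollary~4.5]{Ich26}.
The second is contained in~\cite[Corollary~4.1, Proposition~4.2 and its proof]{Ich26}.

\begin{proposition}[Ichikawa]\label{prop:ich}
Let $\varphi$ and $\chi$ be $\Pi^1_2$-sentences.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi$ is invertible, then $\SAC+\varphi$ is $\Pi^1_2$-conservative over $\ACA+\varphi$.
\item If the cone above $\chi$ is invertible, then $\chi$ fails in $\HYP$, and every $\omega$-model of $\ACA+\chi$ includes $\HYP$.
\end{enumerate}
\end{proposition}

Section~\ref{sec:cones} also needs the following theorem, which we take in the form given in~\cite[Section~2]{FFT10}.
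A detailed account of Harrington's method is in~\cite{Ger10}.

\begin{theorem}[Harrington]\label{thm:har}
For every computable ordinal $\alpha$ there are functions $a_n\in\omega^\omega$, for $n\in\omega$, such that the singletons $\{a_n\}$ are uniformly $\Pi^0_1$ and $a_n\not\le_T\bigl(\bigoplus_{m\ne n}a_m\bigr)^{(\alpha)}$ for all $n$.
\end{theorem}

\begin{definition}\label{def:par}
The cone above $\chi$ is \emph{invertible with parameters} if for every $\Pi^1_2$-formula $\varphi(C)$ with one free set variable and $\ACA\vdash\varphi(C)\to\chi$, there is a formula $\psi(C)$ such that
\[
\ACA\vdash\varphi(C)\leftrightarrow\forall X\exists\M\bigl(C,X\in\M\land\M\models\ACA+\psi(C)\bigr).
\]
\end{definition}

\section{\texorpdfstring{Coding solutions into $\omega$-models}{Coding solutions into omega-models}}\label{sec:code}

The next lemma is the arithmetical case of a basic property of Steel forcing; see~\cite{Ste78,Mon06}.
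We give the proof because we need it in $\ACAp$.
For a sequence $(f_m)$ and a finite set $F$, put $f_F:=\bigoplus_{m\in F}f_m$.

\begin{lemma}\label{lem:steel}
$\ACAp$ proves the following.
For every set $A$ there are a tree $T$ and a sequence $(f_m)$ of paths through $T$, with $f_m(0)=m$, such that for each finite $F$ the only paths through $T$ that are arithmetical in $A\oplus T\oplus f_F$ are the $f_m$ with $m\in F$.
\end{lemma}

\begin{proof}
We argue in $\ACAp$.
A \emph{tag} is an ordinal below $\omega^2$ or the symbol $\infty$, which counts as greater than every tag, itself included.
A \emph{condition} $p$ consists of a nonempty finite tree $T_p$, a tagging $h_p$ of $T_p$, and a node $f_p(m)\in T_p$ extending $\langle m\rangle$ for each $\langle m\rangle\in T_p$.
We require that tags decrease from parent to child, and that the nodes $f_p(m)$ and all nodes of length at most $1$ have tag $\infty$.
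Put $q\le p$ if $T_q\supseteq T_p$, $h_q\supseteq h_p$, and each $f_p(m)$ is the longest initial segment of $f_q(m)$ that lies in $T_p$.

The forcing language is first-order arithmetic, built with $\neg,\lor,\exists$, with predicates for $A$, for $T$, and for the set of initial segments of each $f_m$.
A condition $p$ forces $\sigma\in T$ if $\sigma\in T_p$, forces $\sigma\sqsubseteq f_m$ if $\sigma\sqsubseteq f_p(m)$, and forces any other atomic sentence if it is true.
It forces a disjunction or an existential sentence if it forces a disjunct or an instance, and it forces $\neg\delta$ if no $q\le p$ forces $\delta$.
This relation exists by arithmetical recursion along $\omega$.
Below any condition there is a descending sequence that decides every sentence and makes each $f(m)$ arbitrarily long; call such a sequence generic.
It determines a tagged tree $T$ and paths $f_m$, and a sentence is true of these if and only if some member of the sequence forces it.

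Fix a finite set $F$.
Write $p\sim_l q$ if $T_p=T_q$, the maps $f_p$ and $f_q$ agree on $F$, and $\min(h_p(\sigma),\omega l)=\min(h_q(\sigma),\omega l)$ for all $\sigma\in T_p$.
We claim:
\begin{equation}\label{eq:retag}
\text{if $p\sim_{l+1}q$ and $p'\le p$, then $p'\sim_l q'$ for some $q'\le q$.}
\end{equation}
For a node $\tau$ with $h_{p'}(\tau)\ge\omega l$, let $r(\tau)$ be its rank in the finite tree of all such nodes.
Then $h_{p'}(\tau)\ge\omega l+r(\tau)$.
Put $T_{q'}:=T_{p'}$, and extend $h_q$ to the new nodes $\tau\in T_{p'}\setminus T_p$ by
\[
h_{q'}(\tau):=\begin{cases}
\infty&\text{if $|\tau|=1$, or $\tau\sqsubseteq f_{p'}(m)$ for some $m\in F$,}\\
h_{p'}(\tau)&\text{if $h_{p'}(\tau)<\omega l$,}\\
\omega l+r(\tau)&\text{otherwise.}
\end{cases}
\]
For $m\in F$ put $f_{q'}(m):=f_{p'}(m)$.
For $m\notin F$ let $f_{q'}(m)$ be $f_q(m)$, or $\langle m\rangle$ if this node is new.

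The taggings $h_{p'}$ and $h_{q'}$ agree after truncation at $\omega l$, so it remains to compare the tag of a new node $\tau$ with that of its parent $\sigma$.
In the first case of the definition, $\sigma$ is the root, or a new node falling under the first case, or an initial segment of $f_p(m)=f_q(m)$; so it has tag $\infty$.
In the second case the inequality follows from the agreement of the truncations.
In the third case, if $\sigma$ is new, its tag is $\infty$ or $\omega l+r(\sigma)>\omega l+r(\tau)$.
If $\sigma$ is old, then either $h_q(\sigma)\ge\omega(l+1)$, or $h_q(\sigma)=h_p(\sigma)>h_{p'}(\tau)\ge\omega l+r(\tau)$.
This proves~\eqref{eq:retag}.
By induction on sentences, it follows that conditions $p\sim_l q$ force the same sentences among those that have at most $l$ nested negations and mention $f_m$ only for $m\in F$.

Now let $T$ and $(f_m)$ come from a generic sequence.
Suppose that $g$ is a path through $T$, arithmetical in $A\oplus T\oplus f_F$ and different from all $f_m$ with $m\in F$.
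Let $\delta(x)$ define the set of initial segments of $g$, mentioning $f_m$ only for $m\in F$, and let $\varepsilon$ say that $\delta$ defines the set of initial segments of a path through $T$.
Some $p$ in the generic sequence forces $\varepsilon$.
Choose $\sigma\sqsubseteq g$ with $|\sigma|\ge2$, $\sigma\notin T_p$, and $\sigma\not\sqsubseteq f_m$ for $m\in F$.
Then choose $q\le p$ in the sequence such that $\sigma\in T_q$ and $q$ forces $\delta(\sigma)$.

Take $l$ greater than the number of negations in $\varepsilon$ and $\delta$, and such that $\omega l$ exceeds all ordinal tags of $q$.
Form $q'$ from $q$ by giving each node $\tau\sqsupseteq\sigma$ of tag $\infty$ the tag $\omega l+r(\tau)$, where $r$ is now computed in $q$.
If $f_q(m)\sqsupseteq\sigma$, in which case $m\notin F$, also shorten $f_q(m)$ to the parent of $\sigma$.
Since $\sigma\notin T_p$, we have $q'\le p$, and clearly $q'\sim_l q$.
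Thus $q'$ forces $\varepsilon$ and $\delta(\sigma)$, and it gives $\sigma$ an ordinal tag.
A generic sequence below $q'$ yields a tagged tree with a path through $\sigma$, and hence an infinite descending sequence in $\omega^2$.
This is a contradiction.
\end{proof}

Fix $\varphi\equiv\forall X\exists Y\theta(X,Y)$ and the associated trees $S_X$.
Regard each number $n$ as a triple $(F,l,j)$ with $F$ a finite set.
Let $\Name(A,T,n,X)$ say that there are paths $g_m$ through $T$ with $g_m(0)=m$, for $m\in F$, such that $(A\oplus T\oplus g_F)^{(l)}$ exists and computes $X$ via $\Phi_j$.
Let $\On(T,n,\sigma)$ say that $T$ has a path whose first entry is the code of the pair $(n,\sigma)$.
Both formulas are $\Sigma^1_1$.

\begin{definition}
The sentence $\psi_\varphi$ says that there are $A$ and $T$ such that
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\forall X\exists n\,\bigl(\Name(A,T,n,X)\land\On(T,n,\langle\rangle)\bigr)$;
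\item\label{C2} $\forall n\forall\sigma\,\bigl(\On(T,n,\sigma)\to\exists i\,\On(T,n,\sigma^\frown\langle i\rangle)\bigr)$;
\item\label{C3} $\forall X\forall n\forall\sigma\,\bigl(\Name(A,T,n,X)\land\On(T,n,\sigma)\to\sigma\in S_X\bigr)$.
\end{enumerate}
\end{definition}

The three conditions are $\Pi^1_2$, so $\psi_\varphi$ is $\Sigma^1_3$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We prove~\eqref{eq:main} in $\ACA$.
Assume first $\wRFN(\ACA+\psi_\varphi)$, so that $\ACAp$ holds.
Given $Z$, take an $\omega$-model $\M$ of $\ACA+\psi_\varphi$ containing $Z$, with witnesses $A$ and $T$.
For each $i$ let $n_i$ be the least number that witnesses~\ref{C1} in $\M$ for $X=(Z)_i$.
Starting from $\langle\rangle$ and always taking the least extension provided by~\ref{C2}, we obtain a function $b_i$ such that $\M\models\On(T,n_i,\sigma)$ for all $\sigma\sqsubseteq b_i$.
By~\ref{C3}, $b_i$ is a path through $S_{(Z)_i}$.
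The sequence $(b_i)$ is arithmetical in $\M$, and it yields a parallel solution of $Z$.

Conversely, assume $\ACAp$ and $\widehat\varphi$, and let $A$ be any set.
Take $T$ and $(f_m)$ from Lemma~\ref{lem:steel}.
For $n=(F,l,j)$, let $(Z)_n$ be the set computed by $\Phi_j$ from $(A\oplus T\oplus f_F)^{(l)}$, or $\varnothing$ if there is no such set.
The set $Z$ exists by $\ACAp$.
By $\widehat\varphi$ there is a sequence of paths $b_n$ through the trees $S_{(Z)_n}$.
Let $D$ be the set of codes of the pairs $(n,\sigma)$ with $\sigma\sqsubseteq b_n$, and let $\M$ consist of the sets $(Z)_{(F,l,j)}$ with $F\subseteq D$.

This model contains $A$ and $T$ and is closed under join, Turing reducibility and jump, so it satisfies $\ACA$.
By Lemma~\ref{lem:steel}, the paths through $T$ in $\M$ are exactly the $f_m$ with $m\in D$.
Hence $\M\models\On(T,n,\sigma)$ if and only if $\sigma\sqsubseteq b_n$, and $\M\models\Name(A,T,n,X)$ implies $X=(Z)_n$.
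Moreover, for each $X\in\M$ there is an $n$ with $\M\models\Name(A,T,n,X)$, by the definition of $\M$.
Conditions \ref{C1}--\ref{C3} follow, and so $\M\models\psi_\varphi$.

We turn to the equivalences.
Proposition~\ref{prop:ich}(i) gives (i)$\Rightarrow$(iii).
Since $\widehat\varphi$ is a $\Pi^1_2$-consequence of $\SAC+\varphi$, we have (iii)$\Rightarrow$(ii).
Finally, $\widehat\varphi$ implies $\varphi$, so under~(ii) the right side of~\eqref{eq:main} is equivalent to $\varphi$.
This gives~(i).
\end{proof}

Over $\SAC$ the sentences $\varphi$ and $\widehat\varphi$ are equivalent, and~\eqref{eq:main} takes the exact shape of the FGH theorem.

\begin{corollary}
$\SAC\vdash\wRFN(\ACA+\psi_\varphi)\leftrightarrow\varphi\land\wRFN(\ACA)$ for every $\Pi^1_2$-sentence $\varphi$.
\end{corollary}

\begin{corollary}\label{cor:cone}
The cone above $\chi$ is invertible if and only if $\ACA+\chi$ proves $\ACAp$ and proves $\varphi\to\widehat\varphi$ for every $\Pi^1_2$-sentence $\varphi$.
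In particular, if $\chi$ and $\chi'$ have invertible cones, then so does $\chi\lor\chi'$.
\end{corollary}

\begin{proof}
For necessity apply Theorem~\ref{thm:A}(iii) to $\chi$ and to $\chi\land\varphi$.
For sufficiency note that every member of the cone then satisfies Theorem~\ref{thm:A}(ii).
\end{proof}

\section{\texorpdfstring{Invertible cones below $\ATR$}{Invertible cones below ATR0}}\label{sec:cones}

By the normal form theorem we may fix an arithmetical formula $\theta(e,X,Y)$ such that every $\Pi^1_2$-sentence is equivalent over $\ACA$ to $\varphi_e:\equiv\forall X\exists Y\theta(e,X,Y)$ for some $e\in\omega$.
Solutions in the sense of $\varphi_e$ are called \emph{$e$-solutions}.
The implications $\varphi_e\to\widehat{\varphi_e}$ are not $\Pi^1_2$, but the following lemma gives a way to derive all of them from one $\Pi^1_2$-sentence.

\begin{lemma}\label{lem:list}
Let $\M$ be an $\omega$-model of $\ACAp$, and let $L_e$ be a finite set of $\Sigma^1_1$-formulas $P(Z,X)$, given primitive recursively in $e$.
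Suppose that for every $e$ the following holds in $\M$.
\begin{quote}
If $Z$ has no parallel $e$-solution, then for some $P\in L_e$ the class $\{X:P(Z,X)\}$ is nonempty and none of its members has an $e$-solution.
\end{quote}
Then $\M$ satisfies a $\Pi^1_2$-sentence whose cone is invertible.
\end{lemma}

\begin{proof}
The displayed statement is the universal closure of a Boolean combination of $\Sigma^1_1$-formulas.
It can therefore be written as a $\Pi^1_2$-sentence $\chi_e$, primitive recursively in $e$, and $\chi_e$ implies $\varphi_e\to\widehat{\varphi_e}$.
Using the partial truth predicate for $\Pi^1_2$-sentences, let $\chi$ say that $\ACAp$ holds and every $\chi_e$ is true.
Then $\chi$ is $\Pi^1_2$, it holds in $\M$, and $\ACA+\chi$ proves each $\chi_e$.
Every sentence in its cone is equivalent to some $\varphi_e$, and this $\varphi_e$ satisfies Theorem~\ref{thm:A}(ii).
\end{proof}

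The model will be generated along an infinite word with two kinds of letters.
A \emph{pointer} of index $e$ names a set that is meant to have no $e$-solution.
The letter $\st$ adds all the continuations that could have begun with a pointer at this place, and thereby supplies solutions.
It also adds wrong pointers, and we must be able to tell the right pointer from these by one of boundedly many $\Sigma^1_1$-formulas.
For this purpose smaller indices receive higher priority.

Let $H$ be a computable linear order with a greatest element $\beta_0$.
A \emph{state} is a pair $t=(z,\beta)$, where $z$ is a finite binary string and $\beta\in H$.
A number $e$ is \emph{open} in $t$ if $z(e)=1$, \emph{settled} if $z(e)=0$, and \emph{inactive} if $e\ge|z|$.
The letter $\st$ leads from $(z,\beta)$ to $(z1,\beta)$, and when read in that state it has \emph{index} $|z|$.
A \emph{$t$-pointer} is a letter $x=(t,e,p,\gamma)$ with $e$ open in $t$, $p\in\omega$ and $\gamma<_H\beta$.
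It has index $e$.
Whatever the current state, it leads to $(z',\gamma)$, where $z'$ is $z$ with $z(e)$ changed to $0$.

\begin{definition}
The \emph{$t$-runs} and \emph{$t$-branches} are the finite words generated as follows.
\begin{enumerate}[label=(R\arabic*)]
\item The empty word and all $t$-branches are $t$-runs.
\item If $v$ is a $(z1,\beta)$-run, then $\st v$ is a $(z,\beta)$-run.
\item\label{R3} Let $x$ be a $t$-pointer of index $e$, leading to $t'$.
If $u$ is empty or is a $t$-branch all of whose pointers have index greater than $e$, and $v$ is a $t'$-run, then $uxv$ is a $t$-branch.
\end{enumerate}
\end{definition}

In~\ref{R3}, the word $u$ is a detour of lower priority, whose effect on the state is cancelled by $x$.

\begin{lemma}\label{lem:runs}
Let $t=(z,\beta)$, and let $w$ be a $t$-run leading from $t$ to $t'=(z',\beta')$.
\begin{enumerate}[label=(\alph*)]
\item\label{ra} Initial segments of $w$ are $t$-runs, and $\beta'\le_H\beta$.
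If $w$ is a $t$-branch, then it begins with a $t$-pointer, its nonempty initial segments are $t$-branches, and $\beta'<_H\beta$.
\item\label{rb} If $v$ is a $t'$-run, then $wv$ is a $t$-run, and it is a $t$-branch if $w$ is.
\item\label{rc} If $e$ is settled in $t$, then $w$ has no pointer of index $e$.
\item\label{rd} If $e<|z|$ and all pointers of $w$ have index greater than $e$, then $z'(i)=z(i)$ for $i\le e$.
\item\label{re} For every $e$, the word $w$ has fewer than $3^{e+1}$ letters of index at most $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items \ref{ra}--\ref{rd} follow directly by induction on the generation of $w$.
For~\ref{re}, pad the string of each state with an infinite sequence of $2$'s.
A letter $\st$ of index $i$ changes entry $i$ from $2$ to $1$, and nothing else.
A pointer of index $i$ occurs as the letter $x$ of a word $uxv$ as in~\ref{R3}.
By~\ref{rd}, reading $u$ does not change the entries up to $i$.
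So $x$ changes entry $i$ from $1$ to $0$ and leaves the earlier entries alone.
Thus the tuple of the first $e+1$ entries decreases lexicographically at each letter of index at most $e$, and is unchanged at the other letters.
\end{proof}

A \emph{position} is a $(\langle\rangle,\beta_0)$-run.
Let $t_\sigma=(z_\sigma,\beta_\sigma)$ be the state to which a position $\sigma$ leads, and put
\[
B(\sigma):=\{\sigma u:u\text{ is a $t_\sigma$-branch}\}.
\]
By~\ref{rb}, the word $\sigma\st$ and the members of $B(\sigma)$ are positions.
An \emph{$e$-extension} of $\sigma$ is either $\sigma$ itself or a position $\sigma u\in B(\sigma)$ such that all pointers of $u$ have index greater than $e$.

Write $\sigma\preceq\tau$ if $\sigma\sqsubseteq\tau$, or if $\sigma\in B(\rho)$ for some $\rho$ with $\rho\st\sqsubseteq\tau$.
This relation is computable.
It is also transitive: if $\sigma\preceq\tau\in B(\rho)$, then $\sigma\preceq\rho$ or $\sigma\in B(\rho)$, by~\ref{ra} and~\ref{rb}.
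We write $\sigma\prec\tau$ if in addition $\sigma\ne\tau$.

\begin{lemma}\label{lem:frames}
Suppose that $H$ is well-ordered.
There are a hyperarithmetical family of sets $F_\sigma$, indexed by the positions, and a set of positions called \emph{legal}, with the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $\sigma\prec\tau$, then $F_\sigma^{(\omega)}\le_T F_\tau$.
\item\label{F2} If $F_\sigma\le_T F_\tau$, then $\sigma\preceq\tau$.
\item\label{F3} The empty position is legal.
A position $\sigma x$ ending in a pointer is legal if and only if $\sigma$ is.
The position $\sigma\st$ is legal if and only if $\sigma$ is legal and, for each $e$ open in $t_\sigma$ and each legal $e$-extension $\tau$ of $\sigma$, every set computable from $F_\tau$ has an $e$-solution computable from $F_{\sigma\st}$.
\item\label{F4} The relation ``$\sigma$ is legal and $X=F_\sigma$'' is defined by an arithmetical formula without set parameters.
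\end{enumerate}
\end{lemma}

\begin{proof}
Identify the elements of $H$ with ordinals.
Define $r$ by $r(\langle\rangle)=0$, $r(\sigma x)=r(\sigma)+1$ for pointers $x$, and $r(\sigma\st)=r(\sigma)+\omega^{1+\beta_\sigma}$.
If $\tau\in B(\sigma)$, then by Lemma~\ref{lem:runs}\ref{ra} the ordinal $r(\tau)$ arises from $r(\sigma)$ by adding finitely many ordinals below $\omega^{1+\beta_\sigma}$, so $r(\tau)<r(\sigma\st)$.
Hence $\sigma\prec\tau$ implies $r(\sigma)<r(\tau)<\omega^{1+H}$.

Apply Theorem~\ref{thm:har} with $\alpha=\omega^{3+H}$, and index the singletons by positions.
By recursion on $\prec$, put
\[
F_\tau:=\Bigl(a_\tau\oplus\bigoplus_{\sigma\prec\tau}F_\sigma\oplus\{\sigma\prec\tau:\sigma\text{ is legal}\}\Bigr)^{(\omega)},
\]
and then decide by~\ref{F3} whether $\tau$ is legal.
This decision is arithmetical in $F_\tau$.
Properties~\ref{F1} and~\ref{F3} are immediate.

Each step of the recursion takes fewer than $\omega^2$ jumps, uniformly.
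By effective transfinite recursion and the transitivity of $\preceq$, the set $F_\tau$ is therefore uniformly computable from the $\omega^2(r(\tau)+1)$-th jump of $\bigoplus_{\sigma\preceq\tau}a_\sigma$, and so from its $\alpha$-th jump.
As $a_\sigma\le_T F_\sigma$, the independence of the singletons gives~\ref{F2}.
The sequence $(a_\sigma)$ is itself a $\Pi^0_1$ singleton, so it is hyperarithmetical, and hence so is the family $(F_\sigma)$.

For~\ref{F4}, note that $F_\tau$ codes the whole recursion up to $\tau$.
Thus $X=F_\tau$ if and only if $X$ is the $\omega$-jump of a triple whose components obey the recursion at $\tau$ and at all $\sigma\prec\tau$.
This is arithmetical, because the relations $Y=X^{(\omega)}$ and $Y=a_\sigma$ are.
\end{proof}

Each pointer lowers the second coordinate of the state, and we shall need infinitely many pointers.
We therefore apply Lemma~\ref{lem:frames} inside an $\omega$-model that mistakes an ill-founded $H$ for a well-ordering.
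Harrington's theorem is transferred to a nonstandard model in a similar way in~\cite[Section~3]{FFT10}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\xi$ fails in $\HYP$, some hyperarithmetical set $X^*$ has no hyperarithmetical solution in the sense of $\xi$.
Using a hyperarithmetical index of $X^*$, express this fact by a sentence of second-order arithmetic.
Let $\Theta$ be the conjunction of that sentence, $\ATR$, and the statement of Lemma~\ref{lem:frames} for all $H$.
Then $\Theta$ is true, so it has a countable $\omega$-model.

The indices of computable linear orders that are well-ordered in some countable $\omega$-model of $\Theta$ form a $\Sigma^1_1$ set.
It includes the set of indices of well-orderings, which is not $\Sigma^1_1$.
So there are an $\omega$-model $\K$ of $\Theta$ and an ill-founded computable linear order $H$ that is well-ordered in $\K$.
We may add a greatest element $\beta_0$ to $H$.
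Call $\beta\in H$ \emph{nonstandard} if $H$ is ill-founded below $\beta$.
Then $\beta_0$ is nonstandard, and below each nonstandard element there is another.

Take the sets $F_\sigma$ and the legal positions given by Lemma~\ref{lem:frames} in $\K$.
Properties \ref{F1}--\ref{F3} are absolute, so they really hold, and the formula of~\ref{F4} is correct for all $X\in\K$.
If $\sigma x$ is a position and $x=(t,e,p,\gamma)$, we say that this occurrence of $x$ \emph{names} the set $\Phi_p^{F_\sigma}$, if there is such a set.

\medskip\noindent\emph{The model.}
We define legal positions $\pi_0\sqsubseteq\pi_1\sqsubseteq\cdots$ with each $\beta_{\pi_i}$ nonstandard, starting from the empty position.
If $\pi_i\st$ is legal, put $\pi_{i+1}:=\pi_i\st$.
Otherwise, by~\ref{F3}, there are an $e$ open in $t_{\pi_i}$, a legal $e$-extension $\tau$ of $\pi_i$, and a set $X_e=\Phi_p^{F_\tau}$ that has no $e$-solution computable from $F_{\pi_i\st}$.
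Choose a nonstandard $\gamma<_H\beta_{\pi_i}$, and put $\pi_{i+1}:=\tau x$ with $x=(t_{\pi_i},e,p,\gamma)$.
In this case we say that we \emph{act for $e$}.

The passage from $t_{\pi_i}$ to $t_{\pi_{i+1}}$ in an action settles one of the finitely many open numbers and opens none.
So the first case occurs infinitely often.
Let $\pi$ be the union of the $\pi_i$, and put
\[
\M:=\{X:X\le_T F_{\pi_i}\text{ for some }i\}.
\]
Then $\M\subseteq\K$, and $\M\models\ACAp$ by~\ref{F1}.

Suppose that we act for $e$ at step $i$.
By Lemma~\ref{lem:runs}\ref{rb}, we have $\pi_j\in B(\pi_i)$ for all $j>i$, so every set of $\M$ is computable from $F_{\pi_i\st}$.
Hence $X_e$ belongs to $\M$ and has no $e$-solution in $\M$.
By Lemma~\ref{lem:runs}\ref{rc}, the set $X_e$ is the one named by the last pointer of index $e$ in $\pi$.

\medskip\noindent\emph{The formulas.}
Fix $e$.
The \emph{pattern} of a position lists its letters of index at most $e$ in order, recording for each only its index and whether it is $\st$ or a pointer.
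By Lemma~\ref{lem:runs}\ref{re}, patterns are words of length less than $3^{e+1}$ over an alphabet of size $2(e+1)$.
In particular, $\pi$ too has a finite pattern.
For any two words $v,w$ of this kind, let $P_{v,w}(Z,X)$ say:
\begin{quote}
there are legal positions $\sigma\sqsubseteq\tau$, with patterns $v$ and $w$ respectively, such that $F_\sigma$ and $F_\tau$ exist, $Z\le_T F_\sigma$, and $X$ is named by the last pointer of index $e$ in $\tau$.
\end{quote}
By~\ref{F4} this is a $\Sigma^1_1$-formula, and in $\M$ the phrase ``$F_\tau$ exists'' means $F_\tau\in\M$.
Let $L_e$ be the finite set of all these formulas.

\medskip\noindent\emph{The verification.}
We check the hypothesis of Lemma~\ref{lem:list}.
Suppose that $Z\in\M$ has no parallel $e$-solution in $\M$.
We first observe:
\begin{equation}\label{eq:clean}
\text{if $\rho\st\sqsubseteq\pi$, $e$ is open in $t_\rho$, and $\sigma$ is a legal $e$-extension of $\rho$, then $Z\not\le_T F_\sigma$.}
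\end{equation}
Indeed, $\rho\st$ is legal.
If $Z\le_T F_\sigma$, then each column of $Z$ has an $e$-solution computable from $F_{\rho\st}$.
So $Z$ has a parallel $e$-solution arithmetical in $F_{\rho\st}$, and this lies in $\M$.

It follows that we act for $e$ at some step.
Otherwise $e$ would be open in $t_{\pi_i}$ for all large $i$, and~\eqref{eq:clean} would give $Z\not\le_T F_{\pi_i}$ for infinitely many $i$, contrary to $Z\in\M$.

Let $\mu$ be the shortest initial segment of $\pi$ with $Z\le_T F_\mu$.
Let $v$ be the pattern of $\mu$ and $w$ the pattern of $\pi$.
We show that $X_e$ is the only $X$ with $\M\models P_{v,w}(Z,X)$.
It is such a set, as witnessed by $\mu$ and a sufficiently long initial segment of $\pi$.

Conversely, let $\sigma\sqsubseteq\tau$ witness $P_{v,w}(Z,X)$ in $\M$.
Having the pattern $w$, the position $\tau$ contains as many pointers of index $e$ as $\pi$ does.
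So $X=X_e$ if $\tau\sqsubseteq\pi$.
Suppose that $\tau\not\sqsubseteq\pi$.
Since $F_\tau\in\M$, property~\ref{F2} gives a position $\rho$ with $\rho\st\sqsubseteq\pi$ and $\tau=\rho u\in B(\rho)$.
There are three cases.

If $e$ is inactive in $t_\rho$, then the letter $\st$ that follows $\rho$ in $\pi$ has index $|z_\rho|\le e$.
But $u$ begins with a pointer of index less than $|z_\rho|$.
So $\tau$ and $\pi$ have different patterns, which is impossible.

If $e$ is open in $t_\rho$, then $Z\not\le_T F_\rho$ by~\eqref{eq:clean}.
Thus $\sigma\not\sqsubseteq\rho$, so $\sigma\in B(\rho)$ and $Z\le_T F_\sigma\le_T F_{\rho\st}$.
It follows that $\mu=\rho\st$.
The last letter of $\mu$ has index $|z_\rho|>e$, so $\rho$ has the pattern $v$.
Since $\sigma$ also has this pattern, it has no letter of index at most $e$ beyond $\rho$.
So $\sigma$ is a legal $e$-extension of $\rho$, which contradicts~\eqref{eq:clean}.

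Hence $e$ is settled in $t_\rho$.
By Lemma~\ref{lem:runs}\ref{rc}, all pointers of index $e$ in $\tau$ then lie in $\rho$, which is an initial segment of $\pi$.
So again $X=X_e$.

\medskip\noindent\emph{Conclusion.}
By Lemma~\ref{lem:list}, $\M$ satisfies a $\Pi^1_2$-sentence $\chi$ with an invertible cone.
Proposition~\ref{prop:ich}(ii) gives $X^*\in\M$.
Every set of $\M$ is hyperarithmetical in the sense of $\K$, and $\K\models\Theta$, so $X^*$ has no solution in $\M$.
Thus $\M\models\neg\xi$.

If $\xi$ itself has an invertible cone, then it fails in $\HYP$ by Proposition~\ref{prop:ich}(ii), and the above applies.
The sentence $\chi\lor\xi$ is then strictly weaker than $\xi$, and its cone is invertible by Corollary~\ref{cor:cone}.
For $\xi=\ATR$ it is a true sentence.
\end{proof}

\section{\texorpdfstring{The role of $\ATR$}{The role of ATR0}}\label{sec:atr}

The main part of Theorem~\ref{thm:C} is that a $\Pi^1_2$-sentence implying $\SAC$ implies $\ATR$.
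We use the equivalence of $\ATR$ with $\Sigma^1_1$-separation~\cite[Theorem~V.5.1]{Sim09}.

Fix arithmetical formulas $\alpha_0(n,Y,X)$ and $\alpha_1(n,Y,X)$, with all parameters coded in $X$.
Let $\mathsf{Disj}(X)$ say that no $n$ satisfies both $\exists Y\alpha_0$ and $\exists Y\alpha_1$.
A set $Y$ \emph{refutes} a binary string $s$ if $\alpha_{1-s(n)}(n,Y,X)$ for some $n<|s|$.
Then
\begin{equation}\label{eq:finite}
\SAC\vdash\mathsf{Disj}(X)\to\forall m\,\exists s\in2^m\,(\text{no set refutes }s).
\end{equation}
To see this, suppose that every $s\in2^m$ is refuted, and choose refuting sets $Y_s$.
Define $s\in2^m$ by letting $s(n)=1$ if and only if $\alpha_1(n,Y_{s'},X)$ for some $s'\in2^m$.
The set $Y_s$ can refute $s$ only at an $n$ with $s(n)=1$, and such an $n$ violates $\mathsf{Disj}(X)$.

Say that a formula $P(s,m,X)$ \emph{selects at $m$} if some $s\in2^m$ satisfies it and no refuted $s\in2^m$ does.
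The next lemma is a Herbrand-style argument, in the spirit of the witnessing theorem of~\cite{KPT91}.

\begin{lemma}\label{lem:select}
Let $\chi$ be a $\Pi^1_2$-sentence with $\ACA+\chi\vdash\SAC$.
There are finitely many $\Sigma^1_1$-formulas $P_0,\dots,P_k$ such that $\ACA+\chi+\mathsf{Disj}(X)$ proves that for every $m$ one of them selects at $m$.
\end{lemma}

\begin{proof}
If not, compactness gives a model $\U$ of $\ACA+\chi$, with a set $X$ and a number $m$, such that $\mathsf{Disj}(X)$ holds and no $\Sigma^1_1$-formula $P(s,m,X)$ selects at $m$.
Add constants for $X$ and $m$, and countably many new number and set constants.
Call a finite set of arithmetical sentences \emph{realizable} if it holds in $\U$ under some interpretation of the new constants.
We build an increasing sequence of realizable sets whose union $\Gamma$ has the following properties.
\begin{enumerate}
\item $\Gamma$ contains each arithmetical sentence or its negation, and with $\exists x\,\delta(x)$ it contains $\delta(c)$ for some constant $c$.
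\item For each arithmetical $\delta(x)$, it contains $\forall x(x\in D\leftrightarrow\delta(x))$ for some constant $D$.
\item For each set constant $C$, it says of some constant $D$ that $D$ is a solution of $C$ in the sense of $\chi$.
\item If it contains $c\in2^m$, where $c$ is a constant, then it says of some constant $D$ that $D$ refutes $c$.
\end{enumerate}
The first three requirements can be met one at a time because $\U\models\ACA+\chi$.
For the fourth, suppose that the current finite set contains $c\in2^m$.
The values of $c$ in its realizations form a nonempty class of strings of length $m$, defined in $\U$ by a $\Sigma^1_1$-formula $P(s,m,X)$.
Since $P$ does not select at $m$, one of these strings is refuted.
So the required sentence can be added with a fresh constant $D$.

Take a model of $\ACA+\Gamma$, and let $\V$ be the substructure formed by the values of the constants.
By~(1), this is indeed a substructure and arithmetical formulas are absolute to it.
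By~(2) and~(3), $\V\models\ACA+\chi$, and hence $\V\models\SAC$.
A counterexample to $\mathsf{Disj}(X)$ in $\V$ would be recorded in a finite part of $\Gamma$ and so be realized in $\U$.
Thus $\V\models\mathsf{Disj}(X)$.
By~(4), every string of length $m$ is refuted in $\V$, contrary to~\eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(ii)$\Rightarrow$(i).
Take $P_0,\dots,P_k$ from Lemma~\ref{lem:select}, and work in a model of $\ACA+\chi+\mathsf{Disj}(X)$.
For each $j\le k$, consider the following two $\Sigma^1_1$ properties of $m$: some $s\in2^m$ satisfies $P_j$, and some refuted $s\in2^m$ satisfies $P_j$.
Among these $2k+2$ properties, choose a maximal subset $E$ such that unboundedly many $m$ have all the properties in $E$.
This is possible because $k$ is standard.

By maximality there is an $m_0$ such that any $m>m_0$ with all the properties in $E$ has none of the others.
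Whether $P_j$ selects at $m$ depends only on the two properties attached to $j$.
So a single $P_j$ selects at all such $m$.
For every $n$ there are therefore an $m>\max(n,m_0)$ with the properties in $E$ and a string $s\in2^m$ with $P_j(s,m,X)$.
This is a $\Sigma^1_1$ condition, so $\SAC$ gives a sequence $(s_n)$ of such strings.
None of them is refuted.
Hence $\{n:s_n(n)=1\}$ contains every $n$ with $\exists Y\alpha_1$ and no $n$ with $\exists Y\alpha_0$.
This proves $\Sigma^1_1$-separation.

(i)$\Rightarrow$(iii).
The proof of~\eqref{eq:main} is unchanged if $\theta$ and the trees $S_X$ depend on a parameter $C$ and all models are required to contain $C$; in the converse direction one chooses $A$ so that it computes $C$.
It remains to recall that $\ATR$ proves $\ACAp$ and $\SAC$~\cite[Theorem~V.8.3]{Sim09}.

(iii)$\Rightarrow$(ii).
We repeat the compactness argument of~\cite[Theorem~1.2]{Ich26} with a parameter.
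Let $\delta(n,Y,C)$ be arithmetical, put $\varphi(C):\equiv\chi\land\forall n\exists Y\delta(n,Y,C)$, and take $\psi(C)$ as in Definition~\ref{def:par}.
Suppose that some model of $\ACA+\varphi(C)$ has no $W$ with $\forall n\,\delta(n,(W)_n,C)$.
For each standard $k$, it contains coded $\omega$-models $\M_0\in\dots\in\M_k$ of $\ACA+\psi(C)$ with $C\in\M_0$.
It also contains a number $b$ such that no $Y\in\M_k$ satisfies $\delta(b,Y,C)$, since otherwise a set $W$ could be defined arithmetically from $\M_k$.

By compactness, some model of $\ACA$ contains an infinite chain $\M_0\in\M_1\in\cdots$ of this kind, with one number $b$ that works for all $\M_k$.
Keep its numbers and only the sets that belong to some $\M_k$.
The resulting structure satisfies $\ACA$ and the reflection principle for $\psi(C)$, and therefore $\varphi(C)$.
But it has no $Y$ with $\delta(b,Y,C)$, a contradiction.
So $\ACA+\chi$ proves choice for all such $\delta$, which gives $\SAC$ by pairing.
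\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:A} shows that every $\Pi^1_2$-sentence $\varphi$ has a weakest invertible strengthening, namely $\ACAp\land\widehat\varphi$.
Indeed, this sentence is invertible by~\eqref{eq:main}, and every invertible sentence implying $\varphi$ implies it by Theorem~\ref{thm:A}(iii).
In particular, over $\ACAp$ the sentence $\widehat\varphi$ depends only on the $\ACA$-equivalence class of $\varphi$, and not on the chosen matrix $\theta$.

We have not determined the least possible complexity of an inverse.
The outer quantifiers of $\psi_\varphi$ choose the generic tree, and we do not see how to remove them.

\begin{question}\label{q}
Is every invertible sentence equivalent over $\ACA$ to $\wRFN(\ACA+\psi)$ for some $\Pi^1_2$-sentence $\psi$?
\end{question}

By~\cite[Theorem~1.1]{Ich26}, a counterexample cannot imply $\ATR$.

\begin{thebibliography}{FFT10}

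\bibitem[BG11]{BG11}
V.~Brattka and G.~Gherardi, \emph{Weihrauch degrees, omniscience principles and weak computability}, J. Symbolic Logic \textbf{76} (2011), 143--176.

\bibitem[FFT10]{FFT10}
E.~B. Fokina, S.-D. Friedman and A.~T\"ornquist, \emph{The effective theory of Borel equivalence relations}, Ann. Pure Appl. Logic \textbf{161} (2010), 837--850; arXiv:0907.0802.

\bibitem[Ger10]{Ger10}
P.~M. Gerdes, \emph{Harrington's solution to McLaughlin's conjecture and non-uniform self-moduli}, arXiv:1012.3427, 2010.

\bibitem[Has24]{Has24}
K.~Hashimoto, \emph{Approximation of hyperarithmetic analysis by $\omega$-model reflection}, arXiv:2411.16338, 2024.

\bibitem[Ich26]{Ich26}
K.~Ichikawa, \emph{Inverting $\omega$-model reflection}, arXiv:2611.41676, 2026.

\bibitem[KPT91]{KPT91}
J.~Kraj\'{\i}\v{c}ek, P.~Pudl\'ak and G.~Takeuti, \emph{Bounded arithmetic and the polynomial hierarchy}, Ann. Pure Appl. Logic \textbf{52} (1991), 143--153.

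\bibitem[Mon06]{Mon06}
A.~Montalb\'an, \emph{Indecomposable linear orderings and hyperarithmetic analysis}, J. Math. Log. \textbf{6} (2006), 89--120.

\bibitem[PW23]{PW23}
F.~Pakhomov and J.~Walsh, \emph{Reducing $\omega$-model reflection to iterated syntactic reflection}, J. Math. Log. \textbf{23} (2023); arXiv:2103.12147.

\bibitem[Sim09]{Sim09}
S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem[Ste78]{Ste78}
J.~R. Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic \textbf{15} (1978), 55--74.

\bibitem[Vis05]{Vis05}
A.~Visser, \emph{Faith \& falsity}, Ann. Pure Appl. Logic \textbf{131} (2005), 103--131.

\end{thebibliography}

\end{document}
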